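\documentclass[10pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\hG}{\widehat{\mathbb{G}}}
\newcommand{\hH}{\widehat{\mathbb{H}}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\jx}{\langle\xi\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\pc}{\preccurlyeq}

\begin{document}
\title[Boltzmann equation]{Sharp stability of background perturbation
for the cutoff Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Mathematics Subject Classification: 35Q20; 82C40.}

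\begin{abstract}
Add the same small perturbation to two global Maxwellians and let both states
evolve by the Boltzmann equation in $\R^3$. We determine the size of the
difference of the two perturbations in $L^p_x$, $1\le p\le\infty$, as a function
of time and of the errors in the background density, velocity and temperature.
The three errors obey three different laws, which settles a question of Lin, Wang
and Wu. Our upper bound is matched by a lower bound exactly when the mass,
momentum and energy of the perturbation satisfy an explicit generic condition.
The results cover all cutoff potentials $-3<\gamma\le1$, arbitrary temperature
ratios, and rough data with polynomial velocity tails.
\end{abstract}

\keywords{Boltzmann equation, Maxwellian states, stability, Huygens wave.}
\maketitle

\section{Introduction}

\subsection{The model}

We study the Boltzmann equation
\[
\partial_tF+\xi\cdot\nabla_xF=Q(F,F),\qquad (t,x,\xi)\in\R^+\times\R^3\times\R^3,
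\]
for the density $F$ of particles with position $x$ and velocity $\xi$. In
symmetric form, the collision operator is
\[
Q(F,G)=\frac12\int_{\R^3\times S^2}|\xi-\xi_*|^\gamma B(\vartheta)
\{F'_*G'+G'_*F'-F_*G-FG_*\}\,d\xi_*d\omega .
\]
Stars and primes indicate evaluation at $\xi_*$,
$\xi'=\xi-[(\xi-\xi_*)\cdot\omega]\omega$ and $\xi_*'=\xi+\xi_*-\xi'$, and
$\cos\vartheta=|(\xi-\xi_*)\cdot\omega|/|\xi-\xi_*|$. We allow hard and soft
potentials with Grad's cutoff:
\begin{equation}\label{kernel}
-3<\gamma\le1,\qquad 0<B(\vartheta)\le C|\cos\vartheta| .
\end{equation}
Each $\alpha=(\rho,\mu,\lambda)\in(0,\infty)\times\R^3\times(0,\infty)$ gives an
equilibrium
\[
\M_\alpha(\xi)=\frac{\rho}{(2\pi\lambda)^{3/2}}
\exp\Big(-\frac{|\xi-\mu|^2}{2\lambda}\Big).
\]
If $F(0)=\M_\alpha+f_0$, then $f^\alpha=F-\M_\alpha$ solves
\begin{equation}\label{nonlinear}
\partial_tf^\alpha+\xi\cdot\nabla_xf^\alpha=\LL_\alpha f^\alpha+Q(f^\alpha,f^\alpha),
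\qquad f^\alpha(0)=f_0,\qquad \LL_\alpha=2Q(\M_\alpha,\cdot).
\end{equation}
We do not divide the perturbation by $\sqrt{\M_\alpha}$. Our object is the error
\[
g=f^b-f^a
\]
made by using the background $b=(\rho_b,\mu_b,\lambda_b)$ in place of
$a=(\rho_a,\mu_a,\lambda_a)$.

This problem was introduced by Lin, Wang and Wu \cite{LWW}. They take
$0\le\gamma\le1$, $a=(1,0,1)$ and $\lambda_b$ in a compact subinterval of $(1,2)$.
For data such that $\jx^\beta\M_a^{-1/2}f_0$, $\beta>3/2+2\gamma$, has small size
$\varepsilon$ in $L^1_x\cap L^\infty_x$, uniformly in $\xi$, they prove
\begin{equation}\label{old}
\|\jx^\beta\M_a^{-1/2}g\|_{L^\infty_\xi L^\infty_x}\le \frac{C\varepsilon|b-a|}{1+t},
\qquad
\|\jx^\beta\M_a^{-1/2}g\|_{L^\infty_\xi L^2_x}\le \frac{C\varepsilon|b-a|}{(1+t)^{1/4}} .
\end{equation}
They support the sharpness of these rates by comparison with a heat equation, and
they leave open whether different macroscopic quantities produce different rates
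\cite[Remark 2]{LWW}. We know of no later improvement of \eqref{old}. Here we
answer the following questions.
\begin{enumerate}
\item What is the true size of $g$, from above and from below, in terms of $t$
and of each of the three errors?
\item Can the restrictions on the temperature, the potential and the velocity
tail be removed?
\end{enumerate}

Much more is known for one fixed background. We refer to
\cite{UY,Strain,LLWW,LWYZ} for existence and decay, and to \cite{LY1,LY3,LWW3} for
the wave structure. Polynomial tails are treated in \cite{AEP,GMM,BG,Cao} on
bounded or periodic domains. In $\R^3$ they are treated by Duan, Li and Liu
\cite{DLL} and, pointwise for hard spheres, in \cite{LWW2}.

\subsection{Notations}

Put $\jx=(1+|\xi|^2)^{1/2}$ and $\gamma_-=\max\{-\gamma,0\}$. The backgrounds
range over an arbitrary compact set
$\mathcal P\subset(0,\infty)\times\R^3\times(0,\infty)$. A weight
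$m(\xi)=\jx^\beta e^{\kappa|\xi|^2}$ is called \emph{admissible} if either
\[
\kappa=0,\quad\beta>6,\qquad\text{or}\qquad
0<2\kappa\lambda<1\ \text{ on }\mathcal P,\quad\beta\ge0 .
\]
The condition $2\kappa\lambda<1$ says that the backgrounds decay faster than
$1/m$. We write
\[
\|f\|_{p,m}=\operatorname*{ess\,sup}_{\xi}\,m(\xi)|f(\cdot,\xi)|_{L^p_x},
\qquad \bar m=\jx^{2\gamma_-}m .
\]
Thus $\bar m=m$ when $\gamma\ge0$. For a quantity $X_\alpha$ depending on the
background, $\Delta X=X_b-X_a$; the symbol $\Delta$ never denotes a Laplacian. We
often omit the index $\alpha$. The Fourier variable dual to $x$ is $\eta$, and
$\varphi(D)$ is the multiplier with symbol $\varphi(\eta)$. We fix a smooth radial
function $\chi$ equal to $1$ for $|\eta|\le1$ and to $0$ for $|\eta|\ge2$.
Constants implied by $\lesssim$ and $\approx$ are independent of time, of $p$ and
of the backgrounds in $\mathcal P$. Solutions are mild solutions, that is, they
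satisfy the equation integrated along characteristics.

\subsection{Heuristics and a toy model}

This subsection serves only as motivation. The toy model of \cite{LWW} is a
convected heat equation. We add a sound wave to it and consider the two symbols
\[
e^{-i\mu\cdot\eta t-A|\eta|^2t},\qquad
e^{-i\mu\cdot\eta t-A|\eta|^2t}\cos(\mathbf c|\eta|t),
\qquad A=\lambda^{1-\gamma/2}/\rho,\quad \mathbf c=\sqrt{5\lambda/3}.
\]
The first is a diffusion wave, of height $t^{-3/2}$ on a ball of radius $\sqrt t$.
The second is a Huygens wave, of height $t^{-2}$ on a shell of radius $\mathbf ct$
and thickness $\sqrt t$. Their $L^p$ norms are of order $t^{-d_p}$ and $t^{-h_p}$,
where
\[
d_p=\frac32-\frac3{2p},\qquad h_p=2-\frac5{2p}.
\]
These exponents are familiar from the work of Hoff and Zumbrun \cite{HZ} on the
compressible Navier--Stokes equations.

An error $\epsilon$ in a speed displaces a wave by $\epsilon t$, which is
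$\epsilon\sqrt t$ times its width. An error $\epsilon$ in a diffusion coefficient
changes the wave only by the relative amount $\epsilon$. The velocity displaces
both waves, the temperature displaces only the Huygens wave, and the density
displaces neither. So the relative errors of the two waves should be
\begin{align*}
\BB_D(t)&=\min\big\{1,\ |\Delta\rho|+|\Delta\lambda|+|\Delta\mu|\sqrt{1+t}\,\big\},\\
\BB_H(t)&=\min\big\{1,\ |\Delta\rho|+(|\Delta\lambda|+|\Delta\mu|)\sqrt{1+t}\,\big\},
\end{align*}
and the size of $g$ should be
\[
\Omega_p(t)=\BB_D(t)(1+t)^{-d_p}+\BB_H(t)(1+t)^{-h_p}.
\]

\subsection{Main theorems and idea of proof}

\begin{theorem}\label{upper}
Assume \eqref{kernel} and let $m$ be admissible. There are
$\varepsilon_0,C_0,C>0$, depending only on $\gamma,B,m,\mathcal P$, with the
following properties. If $\|f_0\|_{2,\bar m}+\|f_0\|_{\infty,\bar m}\le\varepsilon_0$,
then for each $\alpha\in\mathcal P$ problem \eqref{nonlinear} has exactly one global
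solution satisfying
$\|f^\alpha(t)\|_{p,\bar m}\le C_0\varepsilon_0$ for $p=2,\infty$ and $t\ge0$.
If in addition $\NN=\|f_0\|_{1,\bar m}+\|f_0\|_{\infty,\bar m}$ is finite, then
\begin{align}
\|f^\alpha(t)\|_{p,m}&\le C\NN(1+\NN)^2(1+t)^{-\min\{d_p,h_p\}},\label{size}\\
\|f^b(t)-f^a(t)\|_{p,m}&\le C\NN(1+\NN)^2\,\Omega_p(t)\label{main}
\end{align}
for all $\alpha,a,b\in\mathcal P$, $1\le p\le\infty$ and $t\ge0$.
\end{theorem}

\begin{theorem}\label{lower}
Let $f_0$ be as in Theorem \ref{upper}, with $\NN<\infty$. Fix $a\in\mathcal P$
and put
\[
(\mathsf n,\mathsf j,\mathsf e)=\iint\big(1,\ \xi-\mu_a,\ |\xi-\mu_a|^2\big)f_0\,dx\,d\xi .
\]
Suppose that
\begin{equation}\label{generic}
\mathsf j\ne0\qquad\text{or}\qquad\mathsf e\,(\mathsf e-5\lambda_a\mathsf n)\ne0 .
\end{equation}
Then there are $c_1,t_0>0$, which may also depend on $f_0$ and $a$, such that
\begin{equation}\label{low}
\|f^b(t)-f^a(t)\|_{p,m}\ge c_1\Omega_p(t)\qquad
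\text{for all }b\in\mathcal P,\ 1\le p\le\infty,\ t\ge t_0 .
\end{equation}
Conversely, if $a$ is an interior point of $\mathcal P$, then \eqref{low} implies
\eqref{generic}.
\end{theorem}

\begin{remark}
Vary one parameter at a time. Under \eqref{generic}, and for $a$ interior to
$\mathcal P$, the best constant in
$\|g(t)\|_{p,m}\le C(t)|b-a|$ has exactly the following order as $t\to\infty$:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|cccc}
 &\text{general }p&p=\infty&p=2&p=1\\\hline
\text{density}&t^{-\min\{d_p,h_p\}}&t^{-3/2}&t^{-3/4}&t^{1/2}\\
\text{temperature}&t^{1/2-h_p}&t^{-3/2}&t^{-1/4}&t\\
\text{velocity}&t^{1/2-\min\{d_p,h_p\}}&t^{-1}&t^{-1/4}&t
\end{array}
\]
This answers the question in \cite[Remark 2]{LWW}. For $2<p<\infty$ the three
rates are distinct. The $L^2$ rate $t^{-3/4}$ that the heat equation suggests for
the temperature is false.
\end{remark}

\begin{remark}
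For $\gamma\ge0$, the choice $\kappa=1/4$ in \eqref{main} gives \eqref{old} for all
$0<\lambda_b<2$ and $\beta\ge0$, with constants locally uniform in $b$ (in
particular, we keep the density away from zero). With $\kappa=0$ there is no
restriction on the temperatures. Smallness in $L^1_x$ is not required. For kernels
satisfying \eqref{kernel}, the existence statement and \eqref{size} also answer
the questions in \cite[Remarks 1.1 and 1.2]{DLL} on solutions with polynomial
tails: existence without $L^1_x$ data, and the rates $t^{-3/4}$ in $L^2_x$ and
$t^{-3/2}$ in $L^\infty_x$. We do not claim that the threshold $\beta>6$ or the
loss $\jx^{2\gamma_-}$ is optimal.
\end{remark}

\begin{remark}
For $p>5/4$, maximizing $\Omega_p$ in time gives
\[
\sup_{t\ge0}\|g(t)\|_{p,m}\le C(f_0)\Big(|\Delta\rho|
+(|\Delta\mu|+|\Delta\lambda|)^{\min\{1,\,4-5/p\}}\Big),
\]
and this is sharp under \eqref{generic}. Thus, uniformly in time, the dependence on
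the background is Lipschitz exactly for $p\ge5/3$, and continuous exactly for
$p>5/4$. For $p<5/4$ the error is unbounded whenever $b\ne a$.
\end{remark}

The proof compares $f^\alpha$ with an explicit fluid wave $\HH^t_\alpha f_0$. We
show that the remainder is no larger than a Huygens wave in any $L^p$, that it is
smaller by $t^{-1/2}$ in $L^2$, and that a change of background costs it only the
factor $\BB_H(t)$. Both theorems then reduce to statements about $\HH^t_\alpha$.
The factor $\BB_H$ comes from identity \eqref{key} below. Since
$\operatorname{Ker}\LL_\alpha$ does not depend on $\rho$, a density variation of
$\LL_\alpha$ is microscopic on both sides, and so it gains a full power of $t$
instead of half a power.

The linear analysis has to work without a spectral gap, in polynomial weights and
in $L^1_x$, and we adapt several known ideas for this. Removing a regular part of
$\LL$ to obtain a damped problem follows \cite{Caf,GMM,BG,DLL}. The long and short
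wave decomposition and the smoothing by repeated collisions come from Liu and Yu
\cite{LY1}. The basic decay estimate uses a compensating functional in the style of
Kawashima \cite{Kaw} and moment interpolation as in \cite{Strain}. The fluid modes
are those of Ellis and Pinsky \cite{EP}, although we need only approximate
eigenfunctions. The $L^2\cap L^\infty$ setting for existence is that of \cite{UY}.

\subsection{Organization of the paper}

Section \ref{sec:lin} treats the linearized equation and its dependence on the
background. Section \ref{sec:proof} contains the proofs of Theorems \ref{upper}
and \ref{lower}.

\section{Results for the problem around $\M_\alpha$}\label{sec:lin}

Put $\delta(t)=|\Delta\rho|+(|\Delta\mu|+|\Delta\lambda|)\sqrt{1+t}$. For a family
$X_\alpha$ we write
\[
\|X\|\pc Y\qquad\text{if}\qquad\|X_\alpha\|\lesssim Y\ \text{ and }\
\|\Delta X\|\lesssim\delta\,Y\quad\text{for all }\alpha,a,b .
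\]
Here $\delta=\delta(t)$ for a norm taken at time $t$, and $\delta=\delta(T)$ for a
norm taken over $[0,T]$. The two bounds together give $\|\Delta X\|\lesssim\BB_HY$.
Since $\delta$ is nondecreasing and $|b-a|\le\delta$, the relation $\pc$ passes
through products, time convolutions, and factors that are Lipschitz in $\alpha$.

It is enough to prove our upper bounds in a small closed ball $U$ about an arbitrary
point $\alpha_0\in\mathcal P$. Indeed, the interiors of finitely many such balls
cover $\mathcal P$. If $a$ and $b$ lie in no common ball, then
$\BB_D\approx\BB_H\approx1$ and the triangle inequality applies.

\subsection{Basic estimates for $\LL$ and $Q$}

Write $Q(F,G)=Q^+(F,G)-\frac12(F\nu[G]+G\nu[F])$. In the $\sigma$-representation
the angular kernel is $B/(2\cos\vartheta)$. Since $Q$ is symmetric, we may replace
it by its even part $\tilde B$, a bounded even function on $[-1,1]$. Then
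$\nu[F]=2\pi\int_{-1}^1\tilde B\cdot\int|\xi-\xi_*|^\gamma F_*d\xi_*$, and
Carleman's representation (see \cite{Vil}), with $\xi'=\xi+z$ and $\xi'_*=\xi+y$,
reads
\begin{equation}\label{carleman}
Q^+(F,G)(\xi)=4\int_{\R^3}\frac{G(\xi+y)}{|y|}\int_{z\perp y}F(\xi+z)\,
|y+z|^{\gamma-1}\tilde B\Big(\frac{|y|^2-|z|^2}{|y|^2+|z|^2}\Big)dz\,dy .
\end{equation}
We have $\LL=-\nu+K$, where $\nu=\nu[\M]\approx\jx^\gamma$ and
$Kf=2Q^+(\M,f)-\M\nu[f]$. For an integral operator $K$, let $|K|$ be the operator
whose kernel is the absolute value of the kernel of $K$. Estimates of the following
type appear in \cite{AEP,GMM,BG,Cao}.

\begin{lemma}\label{collision}
If $m$ is admissible, then
\[
Q^+(m^{-1},m^{-1})+m^{-1}\nu[m^{-1}]\lesssim\jx^\gamma m^{-1},\qquad
\limsup_{|\xi|\to\infty}\frac{m\,|K|m^{-1}}{\nu}<1 .
\]
\end{lemma}

\begin{proof}
The bound $\nu[m^{-1}]\lesssim\jx^\gamma$ is elementary. If $\kappa>0$,
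conservation of energy gives $m(\xi')m(\xi_*')\ge m(\xi)e^{\kappa|\xi_*|^2}$, and
the bound on $Q^+$ follows. Let $\kappa=0$. By symmetry we may restrict
\eqref{carleman} to $|\xi'|\ge|\xi'_*|$, where $|\xi+z|\ge|\xi|/\sqrt2$. With
$s=(1-\gamma)/2\in[0,2)$ we have $|y+z|^{\gamma-1}\le|y|^{-s}|z|^{-s}$. Moreover,
\[
\int_{z\perp y,\ |\xi+z|\ge|\xi|/\sqrt2}\frac{dz}{\langle\xi+z\rangle^{\beta}|z|^{s}}
\lesssim\jx^{2-s-\beta},\qquad
\int_{\R^3}\frac{dy}{\langle\xi+y\rangle^{\beta}|y|^{1+s}}\lesssim\jx^{-1-s};
\]
for the first integral, split at $|z|=2\jx$. The product is $\jx^{\gamma-\beta}$,
as required.

For the second claim, note that $m\M\to0$ at infinity. Hence the term
$\M\nu[m^{-1}]$ does not contribute to the limit superior. By the first claim, the
contribution of $2Q^+(m^{-1},\M\mathbf 1_{|\cdot|>Y})$ tends to zero as
$Y\to\infty$. It remains to consider $I=2Q^+(m^{-1},\M\mathbf 1_{|\cdot|\le Y})$
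for fixed $Y$. In this integral $|\xi+y|\le Y$, so $|y|/|\xi|\to1$.

If $\kappa>0$, the identity $|\xi+z|^2=|\xi|^2+2(\xi+y)\cdot z+|z|^2$ gives
$m(\xi)/m(\xi+z)\le C_Ye^{-\kappa|z|^2/2}$. Thus $mI=O(|\xi|^{\gamma-2})=o(\nu)$.

If $\kappa=0$, we use $|\xi+z|\ge|z-y|-Y=(1-o(1))|y+z|$ and substitute
$|z|=|y|\tan\vartheta$. With
$d\mathsf b=\tilde B(\cos2\vartheta)\cos\vartheta\sin\vartheta\,d\vartheta$ on
$(0,\pi/2)$, we find
\[
mI\le(16\pi\rho+o(1))|\xi|^\gamma\int\cos^{\beta-\gamma-3}\vartheta\,d\mathsf b,
\qquad\nu=(8\pi\rho+o(1))|\xi|^\gamma\int d\mathsf b .
\]
Since $\tilde B$ is even, $2\int\cos^2\vartheta\,d\mathsf b=\int d\mathsf b$. Since
$\beta-\gamma-3>2$, the limit superior of $mI/\nu$ is bounded by a number less than
$1$ and independent of $Y$.
\end{proof}

Call an operator \emph{elementary} if it is a finite sum
$Jf=\sum_i\phi_i\int\psi_if\,d\xi$ with $\phi_i,\psi_i\in C_c(\R^3)$.

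\begin{lemma}\label{finite}
Fix a background and an admissible weight $m$.
\begin{enumerate}
\item For $\zeta\in C_c(\R^3)$ and $\epsilon>0$ there is an elementary $J$ with
$|\zeta K-J|m^{-1}\le\epsilon|\zeta|$.
\item For $\ell_0\ge0$ there are an elementary $J$ and $\theta<1$ such that
$|K-J|m_\ell^{-1}\le\theta\nu m_\ell^{-1}$ for all the weights $m_\ell=\jx^\ell m$,
$0\le\ell\le\ell_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K(\xi,\xi_*)$ be the kernel of $K$. By \eqref{carleman}, $K(\xi,\xi+y)$ is
continuous in $\xi$ for $y\ne0$, and it is $O(|y|^{-(3-\gamma)/2}+|y|^\gamma)$.
This bound is locally integrable, and $\jx m^{-1}\in L^1$. Dominated convergence and
the continuity of translations in $L^1$ show that $\xi\mapsto K(\xi,\cdot)$ is
continuous with values in $L^1(m^{-1}d\xi_*)$. Take a fine partition of unity
$\zeta_i$ on $\operatorname{supp}\zeta$ and points
$\xi_i\in\operatorname{supp}\zeta_i$. Put $\phi_i=\zeta\zeta_i$ and choose
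$\psi_i\in C_c$ close to $K(\xi_i,\cdot)$. This proves (1).

For (2), take $0\le\zeta\le1$ equal to $1$ on a large ball and write
$K-J=(1-\zeta)K+(\zeta K-J)$. Lemma \ref{collision} and (1) give the claim for
$\ell=0$ and $\ell=\ell_0$. H\"older's inequality gives the values in between.
\end{proof}

The null space of $\LL$ is $\operatorname{span}\{1,\xi,|\xi|^2\}\M$. Let $\PP_0f$
be its unique element with the same mass, momentum and energy as $f$, and let
$\PP_1=\mathrm{Id}-\PP_0$. These projections are smooth in $(\mu,\lambda)$ and
\emph{independent of $\rho$}. The range of $\PP_1$ is the same for all
backgrounds. If $|f|,|h|\lesssim m^{-1}$, the weak form of $Q(f,h)$ tested against
$1,\xi,|\xi|^2$ converges absolutely, so $\PP_0Q(f,h)=0$.

Put $\langle f,h\rangle=\int f\bar h\M^{-1}d\xi$, with norm $|\cdot|_{L^2}$, and
$|f|_\sigma=|\jx^{\gamma/2}f|_{L^2}$. We use the classical facts that, under
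\eqref{kernel}, $\LL$ is symmetric for this product and
\begin{equation}\label{coercive}
-\langle\LL f,f\rangle\gtrsim|\PP_1f|_\sigma^2 ;
\end{equation}
see \cite{Grad} for $\gamma\ge0$ and \cite{Guo} for $\gamma<0$. The substitution
$v=(\xi-\mu)/\sqrt\lambda$ turns $\LL_\alpha$ into
$\rho\lambda^{\gamma/2}\LL_{(1,0,1)}$, so \eqref{coercive} is uniform on $U$.

\subsection{The damped problem and the short waves}

Consider the linearized equation
\begin{equation}\label{linear}
\partial_tu+\xi\cdot\nabla_xu=\LL_\alpha u+h,\qquad u(0)=u_0 .
\end{equation}
Let $\mathbb S^tu_0=e^{-\nu(\xi)t}u_0(x-t\xi,\xi)$ and
$\mathcal Sh=\int_0^t\mathbb S^{t-s}h(s)ds$, so that \eqref{linear} means
$u=\mathbb S^tu_0+\mathcal S(Ku+h)$. Lemma \ref{collision} gives
$|K|m^{-1}\le\theta(\nu+C_1)m^{-1}$ for some $\theta<1$ and $C_1>0$. Hence
$\mathcal SK$ is a contraction for the norm $\sup_{t\le T}e^{-C_1t}\|u(t)\|_{p,m}$.
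So \eqref{linear} has a unique solution with $\|u(t)\|_{p,m}$ locally bounded,
provided $\|u_0\|_{p,m}$ is finite and $\|\nu^{-1}h(t)\|_{p,m}$ is locally bounded.
We write it as $u=\GG^tu_0+\mathcal Gh$.

In this subsection we allow $\bar m=\jx^{N\gamma_-}m$ with any fixed $N\ge2$.
Elsewhere $N=2$, except in the proof of Lemma \ref{decay}. For $0\le k\le N$ and
$T<\infty$ define
\[
\tn{u}_{p,k}=\sup_{0\le t\le T}\big\|(1+t\jx^{-\gamma_-})^ku(t)\big\|_{p,\bar m},
\qquad\tn{h}^*_{p,k}=\tn{\jx^{-\gamma}h}_{p,k}.
\]
No constant below depends on $T$. Observe that
\begin{equation}\label{compare}
\sup_{t\le T}(1+t)^k\|u(t)\|_{p,m}\le\tn u_{p,k}
\le\sup_{t\le T}(1+t)^k\|u(t)\|_{p,\bar m}.
\end{equation}
In particular $\PP_0$ is bounded in these norms. We also have
\begin{equation}\label{bilinear}
\tn{Q(f,h)}^*_{p,k}\lesssim\tn f_{p',k'}\tn h_{p'',k''},\qquad
\frac1p=\frac1{p'}+\frac1{p''},\quad k\le\min\{k'+k'',N\}.
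\end{equation}
To see this, reduce to $k=k'+k''$ and to norms equal to one. Then
\[
|f|_{L^{p'}_x}\le\min\{\bar m^{-1},\ t^{-k'}\jx^{k\gamma_-}\bar m^{-1}\},
\]
and likewise for $h$. Now use the inequalities of Minkowski and H\"older, and apply
Lemma \ref{collision} to the admissible weights $\bar m$ and $\jx^{-k\gamma_-}\bar m$.

Since $|\bar m\Delta\M|\lesssim|b-a|$, estimate \eqref{bilinear} yields
\begin{equation}\label{DL}
\tn{(\Delta\LL)u}^*_{p,k}\lesssim|b-a|\,\tn u_{p,k}.
\end{equation}

For $R\ge1$ put $\chi_L(\eta)=\chi(\eta/2R)$. The long and short waves of $u$ are
$u_L=\chi_L(D)u$ and $u_S=u-u_L$.

\begin{proposition}\label{damped}
There are an elementary $J$, a ball $U$ about $\alpha_0$ and a number $R_0$ with
the following property. Let $u_0,h$ be independent of $\alpha\in U$, let $u$ solve
\eqref{linear}, and let $w$ solve
\begin{equation}\label{weq}
\partial_tw+\xi\cdot\nabla_xw=(\LL_\alpha-J)w+h,\qquad w(0)=u_0 .
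\end{equation}
Then for $R\ge R_0$, $1\le p\le\infty$ and $0\le k\le N$,
\[
\tn w_{p,k},\ \tn{u_S}_{p,k}\ \pc\ \|u_0\|_{p,\bar m}+\tn h^*_{p,k}.
\]
\end{proposition}

\begin{proof}
It suffices to prove the bounds with $\lesssim$ at $\alpha=\alpha_0$. By
\eqref{DL}, the term $\LL_\alpha-\LL_{\alpha_0}$ can then be treated as a small
source when $U$ is small. The differences solve the same problems with zero data
and with sources $(\Delta\LL)w^b$ and $(\Delta\LL)u_S^b$, so \eqref{DL} bounds them
too.

\emph{The damped problem.} Take $J,\theta$ from Lemma \ref{finite}(2) with
$\ell_0=N\gamma_-$. For small $\epsilon>0$ we use the equivalent norm defined by
the weight
\[
\varpi(t,\xi)=\bar m(\xi)\max\{1,(\epsilon t\jx^{-\gamma_-})^k\}.
\]
The function $\varpi^{-1}$ is the minimum of multiples of two functions
$m_\ell^{-1}$, so $|K-J|\varpi^{-1}\le\theta\nu\varpi^{-1}$. Also, for $s\le t$,
\[
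\varpi(t)/\varpi(s)\le(1+\epsilon(t-s)\jx^{-\gamma_-})^N\le e^{C\epsilon\nu(t-s)}.
\]
Therefore $\varpi(t)e^{-\nu t}\le\bar m$ and
\[
\varpi(t)\int_0^te^{-\nu(t-s)}\nu\,\varpi(s)^{-1}ds\le(1-C\epsilon)^{-1}.
\]
It follows that $\mathbb S^tu_0+\mathcal Sh$ obeys the desired bound. It also
follows that $\mathcal K_0=\mathcal S(K-J)$ has norm at most
$\theta'=\theta/(1-C\epsilon)<1$. The Neumann series gives $w$ and its bound.

\emph{The short waves.} The operator $\mathcal K=\mathcal SK=\mathcal K_0+\mathcal SJ$
is bounded and commutes with multipliers in $x$. We claim that
\begin{equation}\label{mix}
\|\mathcal SJ\mathcal K(1-\chi(D/R))\|\to0\qquad\text{as }R\to\infty,
\end{equation}
uniformly in $p,k,T$. Choose $\zeta\in C_c$ with $J\zeta=J$. Then
$\mathcal SJ\mathcal K=\mathcal SJ\mathcal S\zeta K$. By Lemma \ref{finite}(1) and
\eqref{compare}, this is a limit in norm of operators $\mathcal SJ\mathcal SJ'$
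with $J'=\sum\phi'_j\int\psi_j'\,\cdot$ elementary. A change of variables gives
\[
J\mathcal SJ'u=\sum_{i,j}\phi_i\Big(q_{ij}*_{t,x}\int\psi_j'u\,d\xi\Big),\qquad
q_{ij}(t,x)=t^{-3}(\psi_i\phi_j'e^{-t\nu})(x/t).
\]
The norm $|q_{ij}(t)|_{L^1_x}$ is bounded and decays exponentially. As $\chi(D/R)$
is an approximate identity, dominated convergence gives
\[
\int_0^\infty(1+t)^N|(1-\chi(D/R))q_{ij}(t)|_{L^1_x}\,dt\to0 .
\]
Young's inequality now proves \eqref{mix}.

In the identity
\[
\mathcal K^n=\mathcal K_0^{n-1}\mathcal K
+\sum_{i=0}^{n-2}\mathcal K_0^i(\mathcal SJ\mathcal K)\mathcal K^{n-2-i}
\]
choose first $n$ and then $R_0$ large. Then $\|\mathcal K^n\|\le1/2$ on the
invariant subspace $\{\chi(D/R_0)u=0\}$, so $1-\mathcal K$ has a bounded inverse
there. For $R\ge R_0$ this subspace contains $u_S$, and
$(1-\mathcal K)u_S=(\mathbb S^tu_0+\mathcal Sh)_S$.
\end{proof}

\subsection{The long waves}

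Shrinking $U$, choose $\kappa'$ with
$\max\{\kappa,1/(4\lambda)\}<\kappa'<1/(2\lambda)$ on $U$. From now on $R$ is fixed,
and it is the same for all the balls that cover $\mathcal P$. Let $\mathcal E$ be
the space of functions of $\xi$ for which all the norms
\[
|\phi|_\ell=\operatorname*{ess\,sup}_\xi\,\jx^\ell e^{\kappa'|\xi|^2}|\phi(\xi)|,
\qquad\ell\ge0,
\]
are finite. These weights are admissible on $U$, and the norms control all weighted
norms $|\jx^\ell\phi|_{L^2}$. The operators $\LL$, $\PP_0$ and multiplication by
$\xi$ are continuous on $\mathcal E$ and Lipschitz in $\alpha$.

Write $\eta=r\omega$ with $\omega\in S^2$ and $r\le4R$, and put
\[
\hG=e^{t(\LL-i\xi\cdot\eta)},\qquad V=(\xi-\mu)\cdot\omega,\qquad
W_N=(1+r^2t)^{-N},\qquad E_N=(1+t)^{-N}.
\]
The semigroup $\hG$ acts on $\mathcal E$, as one sees by solving \eqref{linear}
with data $e^{ix\cdot\eta}\phi$.

For a family of operators $X_\alpha(t,\eta)$ on $\mathcal E$, we write $X=O(W)$ if
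for all $\ell,N$ there is $\ell'$ such that
$|X\phi|_\ell\lesssim W_N|\phi|_{\ell'}$. We write $X=\OO(W)$ if this holds with
$\pc$. Expressions such as $O(E)$ and $\OO(rW+E)$ are defined in the same way.
Because $N$ is arbitrary and $r$ is bounded, the following rules hold, where $*$ is
convolution in time:
\begin{equation}\label{rules}
W*W\lesssim tW,\quad E*W\lesssim W,\quad E*E\lesssim E,\quad
rW+E\lesssim(1+t)^{-1/2}W .
\end{equation}

\begin{lemma}\label{decay}
We have $\hG=O(W)$ and $e^{t\LL}\PP_1=O(E)$.
\end{lemma}

\begin{proof}
Let $u=e^{i\mu\cdot\eta t}\hG\phi$, so that $\partial_tu=\LL u-irVu$. Apply
Proposition \ref{damped} to plane waves, with $p=\infty$, $k=N$ and
$m=\jx^\ell e^{\kappa'|\xi|^2}$. It bounds the semigroup of $\LL-J-i\xi\cdot\eta$
by $E_N$, from $|\cdot|_{\ell+N\gamma_-}$ to $|\cdot|_\ell$. Duhamel's formula with
source $Ju$ gives
\begin{equation}\label{upgrade}
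|u(t)|_\ell\lesssim E_N(t)|\phi|_{\ell+N\gamma_-}+\int_0^tE_N(t-s)|u(s)|_{L^2}\,ds .
\end{equation}
This holds near each point of $U$, hence on $U$ by compactness. By \eqref{coercive},
$|u|_{L^2}$ is nonincreasing. So \eqref{upgrade} bounds every norm
$|\jx^\ell u(t)|_{L^2}$, uniformly in $t$, by a norm of $\phi$ in $\mathcal E$.
Given $N$, normalize a sufficiently strong norm of $\phi$ to be one. H\"older's
inequality then gives
\begin{equation}\label{holder}
|u|_\sigma^2\gtrsim|u|_{L^2}^{2+2/N}.
\end{equation}

Put $\mathsf V=\PP_1V\PP_0$. If both $q$ and $Vq$ belong to
$\operatorname{span}\{1,\xi,|\xi|^2\}$, then $q$ is constant. Thus the null space
of $\mathsf V$ in $\operatorname{Ker}\LL$ is $\mathbb C\M$. For $n_0=\int u\,d\xi$
and $n_1=\int Vu\,d\xi$ it follows that
\[
|\PP_0u-n_0\M/\rho|_{L^2}+|n_1|\lesssim|\mathsf Vu|_{L^2}.
\]
The equation for $u$ gives
\begin{gather*}
\partial_t\PP_0u=-ir\PP_0Vu,\qquad
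\partial_t\PP_1u=-ir\mathsf Vu+\LL\PP_1u-ir\PP_1V\PP_1u,\\
n_0'=-irn_1,\qquad
n_1'=-ir\big(\lambda n_0+O(|\mathsf Vu|_{L^2}+|\PP_1u|_\sigma)\big).
\end{gather*}
Define $I_1=\operatorname{Re}\langle ir\mathsf Vu,\PP_1u\rangle$ and
$I_2=\operatorname{Re}(irn_0\bar n_1)$. Moving $\LL$ and $V$ onto the rapidly
decaying factor $\mathsf Vu$, we obtain
\begin{align*}
I_1'&\le-r^2|\mathsf Vu|_{L^2}^2+C(r|\PP_0u|_{L^2}+|\PP_1u|_\sigma)|\PP_1u|_\sigma,\\
I_2'&\le-\tfrac12\lambda r^2|n_0|^2+Cr^2(|\mathsf Vu|_{L^2}^2+|\PP_1u|_\sigma^2).
\end{align*}
Let $I=|u|_{L^2}^2+\epsilon_1(I_1+\epsilon_2I_2)$, with first $\epsilon_2$ and then
$\epsilon_1$ small. Then $I\approx|u|_{L^2}^2$, and \eqref{coercive} and
\eqref{holder} give
\[
-I'\gtrsim r^2|u|_\sigma^2\gtrsim r^2I^{1+1/N}.
\]
Hence $|u|_{L^2}^2\lesssim W_N$. If $r=0$ and $\PP_0\phi=0$, then \eqref{coercive}
and \eqref{holder} give $|u|_{L^2}^2\lesssim E_N$ directly. Since $N$ is arbitrary,
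\eqref{upgrade} and \eqref{rules} finish the proof.
\end{proof}

The next lemma separates the density from the other two parameters.

\begin{lemma}\label{variation}
We have $\hG=\OO(W)$, $e^{t\LL}\PP_1=\OO(E)$ and $\hG\PP_1=\OO(rW+E)$. Moreover,
$\nabla_\eta^n\hG=\OO((1+t)^nW)$ for every $n$.
\end{lemma}

\begin{proof}
Duhamel's formula gives
\begin{equation}\label{micro}
\hG\PP_1=e^{t\LL}\PP_1-i\,\hG*(\xi\cdot\eta)e^{t\LL}\PP_1,\qquad
\PP_1\hG=e^{t\LL}\PP_1-i\,e^{t\LL}\PP_1*(\xi\cdot\eta)\hG .
\end{equation}
Both operators are therefore $O(rW+E)$. Since $\Delta\LL$ has microscopic range and
$(\Delta\LL)\PP_0^b=-\LL_a\PP_0^b=-\LL_a\Delta\PP_0$, we have
\begin{equation}\label{key}
\Delta\LL=\PP_1^a(\Delta\LL)\PP_1^b-\PP_1^a\LL_a\Delta\PP_0 .
\end{equation}
Here $\Delta\PP_0=O(|\Delta\mu|+|\Delta\lambda|)$. Insert \eqref{key} into
$\Delta\hG=\hG_a*(\Delta\LL)\hG_b$. By \eqref{rules},
\[
\Delta\hG=O\Big(|b-a|\,(rW+E)*(rW+E)+(|\Delta\mu|+|\Delta\lambda|)\,(rW+E)*W\Big)
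=O(\delta(t)W).
\]
Next, $\Delta\PP_1$ also has microscopic range, so
\[
\Delta(e^{t\LL}\PP_1)=e^{t\LL_a}\PP_1^a\Delta\PP_1
+e^{t\LL_a}\PP_1^a*(\Delta\LL)e^{t\LL_b}\PP_1^b=O(|b-a|E).
\]
The third claim now follows from \eqref{micro}. The last one follows by iterating
$\partial_{\eta_l}\hG=-i\,\hG*\xi_l\hG$.
\end{proof}

In particular, $\LL^{-1}\PP_1=-\int_0^\infty e^{t\LL}\PP_1dt$ is continuous on
$\mathcal E$ and Lipschitz in $\alpha$.

We now define the fluid modes. A direct computation, with
$v=(\xi-\mu)/\sqrt\lambda$, shows that $\operatorname{Ker}\LL$ is the orthogonal sum
of the following subspaces, on which $\PP_0V\PP_0$ acts as multiplication by $c_j$:
\begin{equation}\label{modes}
\begin{array}{lll}
j=\pm:&\mathbb C\,(|v|^2\pm\sqrt{15}\,v\cdot\omega)\M,
&c_\pm=\pm\mathbf c=\pm\sqrt{5\lambda/3},\\[1mm]
j=\mathrm e:&\mathbb C\,(|v|^2-5)\M,&c_{\mathrm e}=0,\\[1mm]
j=\mathrm s:&\operatorname{span}\{(v\cdot\omega')\M:\omega'\perp\omega\},&c_{\mathrm s}=0 .
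\end{array}
\end{equation}
Let $\Pi_j(\omega)=\Pi_j(\omega)\PP_0$ be the corresponding orthogonal projections.
They do not depend on $\rho$.

The operator $\mathsf D=-\PP_0V\LL^{-1}\PP_1V\PP_0$ commutes with the orthogonal
maps of $v$ that fix $\omega$. Hence
\[
\Pi_j\mathsf D\Pi_j=A_j\Pi_j,\qquad
\Pi_{\mathrm e}\mathsf D\Pi_{\mathrm s}=\Pi_{\mathrm s}\mathsf D\Pi_{\mathrm e}=0 .
\]
Orthogonal invariance also shows that $A_j$ is independent of $\omega$ and that
$A_+=A_-$. None of the subspaces \eqref{modes} contains $\M$, so $\mathsf V$ is
injective on each of them, and $A_j>0$ by \eqref{coercive}. By scaling,
\begin{equation}\label{Aj}
A_j=A_j^0\lambda^{1-\gamma/2}/\rho\qquad\text{with constants }A_j^0>0 .
\end{equation}
Set
\[
\sigma_j=-i\mu\cdot\eta-ic_jr-A_jr^2,\qquad\hH=\sum_je^{t\sigma_j}\Pi_j .
\]

\begin{proposition}\label{approx}
We have $\hG-\hH=\OO(rW+E)$, and $\nabla_\eta^n\hH=\OO((1+t)^nW)$ for every $n$.
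\end{proposition}

\begin{proof}
From $|\Delta\sigma_j|\lesssim r(|\Delta\mu|+|\Delta\lambda|)+r^2|b-a|$ we get
$e^{t\sigma_j}=\OO(W)$. Define
\[
Y_j=i\LL^{-1}\PP_1V\Pi_j+i\sum_{l:\,c_l\ne c_j}\frac{\Pi_l\mathsf D\Pi_j}{c_l-c_j},
\qquad Y_j'=A_j\Pi_j-i(V-c_j)Y_j .
\]
Both operators are $\OO(1)$. They satisfy
\[
\LL Y_j=i(V-c_j)\Pi_j,\qquad
\PP_0Y_j'=A_j\Pi_j-\mathsf D\Pi_j+\sum_{l:\,c_l\ne c_j}\Pi_l\mathsf D\Pi_j=0 .
\]
Consequently
\[
(\LL-i\xi\cdot\eta-\sigma_j)(\Pi_j+rY_j)=r^2\PP_1Y_j'+r^3A_jY_j .
\]
By Duhamel's formula, Lemma \ref{variation} and \eqref{rules},
\[
(\hG-e^{t\sigma_j})(\Pi_j+rY_j)
=e^{t\sigma_j}*\hG(r^2\PP_1Y_j'+r^3A_jY_j)=\OO(r^3tW+r^2W)=\OO(rW).
\]
Thus $(\hG-e^{t\sigma_j})\Pi_j=\OO(rW)$. Summing over $j$ and adding $\hG\PP_1$
proves the first claim.

For the second, $\hH=e^{t\Sigma}\PP_0$ with
\[
\Sigma=-i\PP_0(\xi\cdot\eta)\PP_0-A_+r^2\PP_0-(A_{\mathrm e}-A_+)r^2\Pi_{\mathrm e}
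-(A_{\mathrm s}-A_+)r^2\Pi_{\mathrm s}.
\]
This is a polynomial in $\eta$. So $\hH$ is smooth, also at $\eta=0$, and we may
iterate $\partial_{\eta_l}\hH=\hH*(\partial_{\eta_l}\Sigma)\hH$.
\end{proof}

\subsection{Estimates for the fluid wave}

Let $\HH^t_j$ be the multiplier with symbol $\chi_Le^{t\sigma_j}\Pi_j$, and let
$\HH^t=\sum_j\HH_j^t$. We use the standard wave kernel bound: for
$\varphi\in C_c^\infty(\R^3\setminus\{0\})$ and $s\in\R$,
\begin{equation}\label{wave}
\Big|\int e^{i(x\cdot y+s|y|)}\varphi(y)\,dy\Big|
\le C_\varphi(1+|s|)^{-1}\big(1+\big||x|-|s|\big|\big)^{-4}.
\end{equation}
It follows from stationary phase on the sphere \cite[Chapter VIII]{Stein} and
integration by parts in $|y|$. The constant depends only on the support and on
finitely many derivatives of $\varphi$. In particular, the $L^p_x$ norm of this
integral is $O((1+|s|)^{-1+2/p})$.

\begin{proposition}\label{fluid}
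For $1\le p\le\infty$ and $t\ge0$,
\[
\|\HH^tu_0\|_{p,\bar m}\lesssim(1+t)^{-\min\{d_p,h_p\}}\|u_0\|_{1,m},\qquad
\|\Delta\HH^tu_0\|_{p,\bar m}\lesssim\Omega_p(t)\|u_0\|_{1,m}.
\]
Moreover, $\|\HH_\pm^tu_0\|_{\infty,\bar m}\lesssim(1+t)^{-2}\|u_0\|_{1,m}$.
\end{proposition}

\begin{proof}
Let $\|u_0\|_{1,m}=1$. The projection $\Pi_j$ acts only on the five moments of
$u_0$, which lie in $L^1_x$. Its coefficients lie in $\mathcal E$ and are smooth in
$(\alpha,\omega)$. Fix $\varphi$ as in \eqref{wave} and $q>0$. Rescaling $\eta=qy$
and using Young's inequality, we get
\begin{equation}\label{dyadic}
\|\varphi(D/q)\HH^t_ju_0\|_{p,\bar m}\lesssim
q^{3-3/p}(1+|c_j|qt)^{-1+2/p}e^{-c_0q^2(1+t)}
\end{equation}
for some $c_0>0$. The left side vanishes unless $q\lesssim1$.

Now differentiate the rescaled symbol in $\alpha$. A derivative in $\rho$ costs a
factor $q^2t$, and a derivative in $\mu$ costs $1+qt$. A derivative in $\lambda$
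costs $1+q^2t$ for $j=\mathrm e,\mathrm s$, and $1+q^2t+qt$ for $j=\pm$. After
decreasing $c_0$, we may replace $q^2t$ by $1$ and $qt$ by $\sqrt t$. Therefore
\begin{equation}\label{dyadic2}
\text{\eqref{dyadic} holds for $\Delta\HH^t_j$ with the extra factor }
\begin{cases}\BB_D(t),&j=\mathrm e,\mathrm s,\\ \BB_H(t),&j=\pm .\end{cases}
\end{equation}

Take $\varphi(y)=\chi(y)-\chi(2y)$ and sum over $q=2^n/(1+t)$, $n\ge1$. For $j=\pm$
the sum of the bounds \eqref{dyadic} is at most a constant times
\[
\sum_qq^{2-1/p}(1+t)^{-1+2/p}e^{-c_0q^2(1+t)}\lesssim(1+t)^{-h_p}.
\]
For $j=\mathrm e,\mathrm s$ and $p\ge2$ the sum is $O((1+t)^{-d_p})$. For $p\le2$
the bounds for these two modes are dominated by those for $j=\pm$, since
$\BB_D\le\BB_H$.

It remains to treat $\chi((1+t)D)\HH^tu_0$. By Proposition \ref{approx}, each
derivative of its symbol in the variable $y=(1+t)\eta$ is $\OO(1)$. Hence its norm
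is $\pc(1+t)^{-3+3/p}\le(1+t)^{-h_p}$. For $p=\infty$, each mode separately
contributes $O((1+t)^{-3})$ in this region, by direct integration in $\eta$. This
also gives the last claim.
\end{proof}

\subsection{Refined estimate for the linearized Boltzmann equation}

Put $k_1=-\frac12$, $k_2=\frac54$, $k_\infty=2$, and
\[
\|u\|_{\mathcal R}=\sup_{t\le T}(1+t)^{-1/2}\|u(t)\|_{1,\bar m}
+\tn u_{2,5/4}+\tn u_{\infty,2}.
\]

\begin{proposition}\label{refined}
Let $u_0,h$ be independent of $\alpha$, with $\PP_0h=0$. For $p\in\{2,\infty\}$ and
$0\le k\le k_p$,
\begin{align}
\tn{\GG^tu_0}_{p,0}&\lesssim\|u_0\|_{2,\bar m}+\|u_0\|_{\infty,\bar m},\label{L0}\\
\|(\GG^t-\HH^t)u_0\|_{\mathcal R}&\pc\|u_0\|_{1,\bar m}+\|u_0\|_{\infty,\bar m},\label{L1}\\
\tn{\mathcal Gh}_{p,k}&\pc\tn h^*_{p,k}+\tn h^*_{1,k},\label{L2}\\
\|\mathcal Gh\|_{\mathcal R}&\pc\tn h^*_{1,3/2}+\tn h^*_{2,2}+\tn h^*_{\infty,2}.\label{L3}
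\end{align}
\end{proposition}

\begin{proof}
Let $u$ and $w$ solve \eqref{linear} and \eqref{weq}, and put $z=u_L-\PP_1w_L$.
Apply $\PP_1$ to the equation for $w_L$ and subtract the result from the equation
for $u_L$. The source $h$ cancels, and we obtain
\[
\partial_tz+\xi\cdot\nabla_xz=\LL z+\PP_1Jw_L
+\nabla_x\cdot\big(\xi\PP_0w_L-\PP_0(\xi w_L)\big),\qquad z(0)=\PP_0u_{0L}.
\]
All moments here converge, since $\jx^3m^{-1}\in L^1$. Each source term has finite
rank in $\xi$ and is either microscopic or a derivative in $x$. By Duhamel's formula,
\begin{equation}\label{rep}
u-\HH^tu_0=u_S+\PP_1w_L+\sum_i\Phi_i(t)*_x\mathsf u_i
+\sum_i\int_0^t\Phi'_i(t-s)*_x\mathsf w_i(s)\,ds .
\end{equation}
The sums are finite. The functions $\mathsf u_i$ and $\mathsf w_i$ are integrals of
$u_0$ and $w$ against fixed functions of $\xi$ of size $O(\jx^3)$. Each kernel
$\Phi\in\{\Phi_i,\Phi_i'\}$ has a Fourier transform of one of the forms
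\[
\chi_L(\hG-\hH)\phi,\qquad\chi_L\hG\PP_1\phi,\qquad\chi_L\eta_l\hG\phi,
\]
with $\phi\in\mathcal E$ smooth in $\alpha$.

By Lemma \ref{variation} and Proposition \ref{approx},
\[
|\widehat\Phi|_\ell\pc(1+t)^{-1/2}W_N,\qquad
|\nabla^3_\eta\widehat\Phi|_\ell\pc(1+t)^3W_N .
\]
We use Fourier inversion, Plancherel's theorem and the inequality
$|\Phi|_{L^1_x}^2\lesssim|\Phi|_{L^2_x}\,\big||x|^3\Phi\big|_{L^2_x}$, for both
$\Phi$ and $\Delta\Phi$. They give
\begin{equation}\label{Phi}
\|\Phi(t)\|_{p,\bar m}\pc(1+t)^{-k_p},\qquad p=1,2,\infty .
\end{equation}
By Proposition \ref{damped} and \eqref{compare}, for $1\le p\le\infty$ and
$0\le k\le2$,
\begin{equation}\label{local}
\tn{u_S+\PP_1w_L}_{p,k},\quad\sup_{s\le T}(1+s)^k|\mathsf w_i(s)|_{L^p_x}
\ \pc\ \|u_0\|_{p,\bar m}+\tn h^*_{p,k}.
\end{equation}
So only the convolutions in \eqref{rep} remain to be estimated.

For \eqref{L0}, the symbols of $\Phi$ and $\HH^t$ are bounded and supported in a
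fixed ball. They therefore map $L^2_x$ to $L^2_x\cap L^\infty_x$ uniformly in time,
and we use \eqref{local} with $p=k=2$.

For \eqref{L1} and \eqref{L2}, use Young's inequality with the moments in $L^1_x$.
We apply \eqref{local} with $k=2$ for \eqref{L1}, and with the given $k$ for
\eqref{L2}. The time integrals are bounded by
\begin{gather*}
\int_0^t(1+t-s)^{-k_p}(1+s)^{-k}ds\lesssim(1+t)^{-k}\qquad(p=2,\infty,\ 0\le k\le k_p),\\
\int_0^t(1+t-s)^{1/2}(1+s)^{-3/2}ds\lesssim(1+t)^{1/2}.
\end{gather*}
The same argument gives the $L^1_x$ and $L^2_x$ parts of \eqref{L3}. For the
$L^\infty_x$ part, use $L^\infty*L^1$ on $[0,t/2]$ and $L^2*L^2$ on $[t/2,t]$:
\[
\int_0^{t/2}(1+t-s)^{-2}(1+s)^{-3/2}ds+\int_{t/2}^t(1+t-s)^{-5/4}(1+s)^{-2}ds
\lesssim(1+t)^{-2}.\qedhere
\]
\end{proof}

\section{Proof of the Main Theorems}\label{sec:proof}

\subsection{Upper estimate of $g$}

We prove Theorem \ref{upper}. Problem \eqref{nonlinear} is equivalent to
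\begin{equation}\label{fixed}
f=\GG^tf_0+\mathcal GQ(f,f).
\end{equation}
Put $\|f\|_{(k)}=\max\{\tn f_{2,k},\tn f_{\infty,k}\}$. By \eqref{L2} and
\eqref{bilinear},
\begin{equation}\label{tame}
\|\mathcal GQ(f,h)\|_{(k)}\pc\|f\|_{(0)}\|h\|_{(k)},\qquad k=0,\tfrac34,
\end{equation}
for $f,h$ independent of $\alpha$. The constants do not depend on $T$. Hence
\eqref{L0} and the contraction principle give a unique global solution with
$\|f^\alpha\|_{(0)}\le C_0\varepsilon_0$ for all $T$, provided $\varepsilon_0$ is
small.

Suppose now that $\NN<\infty$. Proposition \ref{fluid} and \eqref{L1} give
\begin{equation}\label{free}
\tn{\GG^tf_0}_{2,3/4},\ \tn{\GG^tf_0}_{\infty,3/2}\ \pc\ \NN .
\end{equation}
The norm $\|f^\alpha\|_{(3/4)}$ is finite for finite $T$. So \eqref{tame} lets us
absorb the quadratic term in \eqref{fixed}, and $\|f^\alpha\|_{(3/4)}\lesssim\NN$.
Next,
\[
g=(\Delta\GG^t)f_0+(\Delta\mathcal G)Q(f^b,f^b)+\mathcal G_aQ(f^a+f^b,g),
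\]
and thus $\|g\|_{(3/4)}\lesssim\delta(T)\NN+\varepsilon_0\|g\|_{(3/4)}$. Absorbing
the last term, we conclude that
\[
\|f\|_{(3/4)}\pc\NN .
\]

No further smallness is needed. By \eqref{bilinear},
$\tn{Q(f,f)}^*_{p,3/2}\pc\NN^2$ for $p=1,\infty$. Then \eqref{L2} and \eqref{free}
give $\tn f_{\infty,3/2}\pc\NN(1+\NN)$. A second use of \eqref{bilinear} gives
$\tn{Q(f,f)}^*_{p,2}\pc\NN^2(1+\NN)$ for $p=2,\infty$.

We can now apply \eqref{L1} and \eqref{L3} to \eqref{fixed}, with $T=t$. The
remainder $\mathsf R^\alpha=f^\alpha-\HH^t_\alpha f_0$ satisfies
\begin{equation}\label{remainder}
\begin{aligned}
\|\mathsf R^\alpha(t)\|_{p,m}&\lesssim\NN(1+\NN)^2(1+t)^{-k_p},\\
\|\Delta\mathsf R(t)\|_{p,m}&\lesssim\NN(1+\NN)^2\,\BB_H(t)(1+t)^{-k_p},
\end{aligned}
\qquad p=1,2,\infty .
\end{equation}
Since $k_1=h_1$ and $k_\infty=h_\infty$, interpolation gives these bounds with the
exponent $h_p$ for all $1\le p\le\infty$. Together with Proposition \ref{fluid},
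this proves \eqref{size} and \eqref{main}.\qed

\subsection{Lower estimate of $g$}

We prove that \eqref{generic} implies \eqref{low}. Constants may now depend on $f_0$
and $a$, and we assume $b\ne a$ and $t\ge1$. For $y\ne0$ define
\[
Z^\alpha_{j,t}(y)=e^{-A_j|y|^2}\Pi_j\Big(\frac y{|y|}\Big)\widehat f_0\Big(\frac y{\sqrt t}\Big),
\qquad
Z^\alpha_j(y)=e^{-A_j|y|^2}\Pi_j\Big(\frac y{|y|}\Big)\widehat f_0(0),\qquad
Z_0^\alpha=Z^\alpha_{\mathrm e}+Z^\alpha_{\mathrm s}.
\]
The moments of $\widehat f_0$ are bounded and continuous. Hence
$Z^\alpha_{j,t}\to Z^\alpha_j$ as $t\to\infty$, uniformly in $\alpha$ and locally
uniformly in $y$. By \eqref{modes},
\begin{equation}\label{nonzero}
Z^a_\pm\not\equiv0\iff(\mathsf j,\mathsf e)\ne0,\qquad
Z_0^a\not\equiv0\iff(\mathsf j,\mathsf e-5\lambda_a\mathsf n)\ne0 .
\end{equation}
Condition \eqref{generic} says exactly that both hold.

Put $\Psi_t(y)=e^{i\sqrt t\,\mu_a\cdot y}\,\widehat g(t,y/\sqrt t)$. By
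\eqref{remainder} with $p=2$, on any bounded set of $y$ and for large $t$,
\begin{equation}\label{Psi}
\begin{gathered}
\Psi_t=\sum_je^{-i\sqrt t\,c_j^a|y|}\,\Xi_j+O(\BB_Ht^{-1/2}),\\
\Xi_j=e^{-i\sqrt t(\Delta\mu\cdot y+\Delta c_j|y|)}Z^b_{j,t}-Z^a_{j,t},
\end{gathered}
\end{equation}
where the error is measured in $L^\infty_\xi L^2_y$.

Weak convergence will refer to test functions $\varphi(y)\psi(\xi)$ with
$\varphi\in C_c^\infty(\R^3\setminus\{0\})$ and $\psi\in C_c(\R^3)$. Estimate
\eqref{wave} has two consequences. First, H\"older's inequality in $x$ gives
\begin{equation}\label{test}
\Big|\iint\Psi_t\,\varphi\psi\Big|\lesssim t^{d_p}\|g(t)\|_{p,m},\qquad
\Big|\iint e^{i\sqrt t\,\mathbf c_a|y|}\Psi_t\,\varphi\psi\Big|
\lesssim t^{h_p}\|g(t)\|_{p,m}.
\end{equation}
Second, $e^{i(X\cdot y+s|y|)}$ tends weakly to zero as $|X|+|s|\to\infty$. This
remains true after multiplication by a locally uniformly convergent sequence of
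continuous amplitudes. We call such terms \emph{oscillatory}. Below we pass to
subsequences without comment.

\medskip
\emph{Step 1: the Huygens wave.} We claim that for large $t$, uniformly in $b$ and
$p$,
\begin{equation}\label{step1}
\|g(t)\|_{p,m}\gtrsim\BB_Ht^{-h_p}.
\end{equation}
Suppose not. By \eqref{test}, there is a sequence $(t,b)$, with $t\to\infty$ and
$b$ convergent, along which $\BB_H^{-1}e^{i\sqrt t\,\mathbf c_a|y|}\Psi_t$ tends
weakly to zero. Put
\[
\theta=(\varrho,X,s)=(\rho_a/\rho_b-1,\ \sqrt t\,\Delta\mu,\ \sqrt t\,\Delta\mathbf c),
\qquad\text{so that}\quad\BB_H\approx\min\{1,|\theta|\}.
\]
Multiply \eqref{Psi} by $e^{i\sqrt t\,\mathbf c_a|y|}$. If $|\theta|\to\infty$,
every term of the sum except $-Z^a_{+,t}$ is oscillatory. Then $Z^a_+\equiv0$,
contrary to \eqref{nonzero}.

So we may assume that $\theta\to\theta_*$ and $\theta/|\theta|\to\hat\theta$. Then
$|\Delta\mu|+|\Delta\lambda|=o(|\theta|)$, and \eqref{Aj} gives
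\[
\Xi_j=(e^{\Theta_j[\theta]}-1)Z^a_j+o(|\theta|),\qquad
\Theta_j[\theta]=-\varrho A_j^a|y|^2-iX\cdot y-is\,(c_j^a/\mathbf c_a)|y| .
\]
In particular $\Xi_j/|\theta|$ converges locally uniformly. The terms with $j\ne+$
are oscillatory, so the limit of $\Xi_+/|\theta|$ must vanish. This means that
\[
(e^{\Theta_+[\theta_*]}-1)Z^a_+\equiv0\quad\text{if }\theta_*\ne0,\qquad
\Theta_+[\hat\theta]\,Z^a_+\equiv0\quad\text{if }\theta_*=0 .
\]
But $Z^a_+\ne0$ on some ball, and the functions $1,y_1,y_2,y_3,|y|,|y|^2$ are
linearly independent there. Both cases are impossible, and \eqref{step1} follows.

\medskip
\emph{Step 2: the diffusion wave.} We claim that for large $t$, uniformly in $b$
and $p$,
\begin{equation}\label{step2}
\|g(t)\|_{p,m}+\BB_Ht^{-h_p}\gtrsim\BB_Dt^{-d_p}.
\end{equation}
Suppose not. Since $h_p\le d_p+\frac12$, there is a sequence with $t\to\infty$ and
$b\to b_*$, along which $\BB_Ht^{-1/2}=o(\BB_D)$ and $\BB_D^{-1}\Psi_t$ tends weakly
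to zero.

Apply \eqref{dyadic2} with $q=t^{-1/2}$ and $p=\infty$, and evaluate at $x=\mu_at$.
This shows that the terms $j=\pm$ of \eqref{Psi} contribute $O(\BB_Ht^{-1/2})$ to
$\iint\Psi_t\varphi\psi$. Hence $\BB_D^{-1}(\Xi_{\mathrm e}+\Xi_{\mathrm s})$ tends
weakly to zero. This time put
\[
\theta=(\Delta\rho,\ \sqrt t\,\Delta\mu,\ \Delta\lambda),\qquad\text{so that}\quad
\BB_D\approx\min\{1,|\theta|\}.
\]
If $|\theta|\to\infty$, the terms belonging to $b$ are oscillatory. Then
$Z^a_0\equiv0$, contrary to \eqref{nonzero}.

Otherwise $\Delta\mu=o(|\theta|)$, and there are two cases. If $\theta$ tends to a
nonzero vector $(\varrho,X,l)$, then $b_*=(\rho_a+\varrho,\mu_a,\lambda_a+l)$ and
\begin{equation}\label{caseA}
e^{-iX\cdot y}Z_0^{b_*}=Z_0^a .
\end{equation}
If $\theta\to0$ and $\theta/|\theta|\to(\varrho,X,l)$, then
\begin{equation}\label{caseB}
(\varrho\,\partial_\rho-iX\cdot y+l\,\partial_\lambda)Z_0^\alpha\big|_{\alpha=a}=0 .
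\end{equation}

Choose $j\in\{\mathrm e,\mathrm s\}$ and a ball of values of $y$ on which
$Z_j^a\ne0$. For such $y$, we have $Z_0^a(y)=\mathsf q(\xi)\M_a$, where $\mathsf q$
is a polynomial of degree one or two. Equation \eqref{caseA} makes $\M_{b_*}/\M_a$ a
rational function of $\xi$, which forces $l=0$. After \eqref{caseB} is divided by
$\M_a$, its only terms of degree greater than two come from
$l\,\mathsf q(\xi)|\xi-\mu_a|^2/(2\lambda_a^2)$. So $l=0$ in this case too.

Now apply $\Pi^a_j$, which is independent of $\rho$. On our ball, the two cases give
\[
e^{-iX\cdot y-(A_j^{b_*}-A^a_j)|y|^2}=1\qquad\text{and}\qquad
\varrho A_j^a|y|^2/\rho_a-iX\cdot y=0,
\]
respectively. By \eqref{Aj}, either identity forces $X=0$ and $\varrho=0$. This
contradiction proves \eqref{step2}. Estimates \eqref{step1} and \eqref{step2}
together give \eqref{low}.

\subsection{Necessity of the moment condition}

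Let $a$ be an interior point of $\mathcal P$ and suppose that \eqref{generic} fails.
By \eqref{nonzero}, either $Z^a_\pm\equiv0$ or
$Z^a_{\mathrm e}\equiv Z^a_{\mathrm s}\equiv0$.

In the first case take $b=(\rho_a,\mu_a,\lambda_a+t^{-1/2})$, so that
$\Omega_2(t)\approx t^{-3/4}$. For each $j$, the function
$\sup_\xi m|\Xi_j(y)|$ tends to zero pointwise and is dominated by a Gaussian in
$y$. Plancherel's theorem and \eqref{remainder} give $\|g(t)\|_{2,m}=o(t^{-3/4})$.

In the second case fix $b\ne a$ differing from $a$ only in density, so that
$\Omega_\infty(t)\approx t^{-3/2}$. For $\alpha=a,b$ and $j=\mathrm e,\mathrm s$ we
have $Z_j^\alpha\equiv0$, and dominated convergence gives
$\|\HH^t_{j}f_0\|_{\infty,m}=o(t^{-3/2})$. The modes $j=\pm$ and the remainder are
$O(t^{-2})$, by Proposition \ref{fluid} and \eqref{remainder}. Hence
$\|g(t)\|_{\infty,m}=o(t^{-3/2})$.

In both cases \eqref{low} fails. This completes the proof of Theorem
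\ref{lower}.\qed

\begin{thebibliography}{99}

\bibitem{AEP} L. Arkeryd, R. Esposito and M. Pulvirenti, The Boltzmann equation for
weakly inhomogeneous data, Comm. Math. Phys. 111 (1987), 393--407.

\bibitem{BG} M. Briant and Y. Guo, Asymptotic stability of the Boltzmann equation
with Maxwell boundary conditions, J. Differential Equations 261 (2016), 7000--7079.

\bibitem{Caf} R. E. Caflisch, The fluid dynamic limit of the nonlinear Boltzmann
equation, Comm. Pure Appl. Math. 33 (1980), 651--666.

\bibitem{Cao} C. Cao, Cutoff Boltzmann equation with polynomial perturbation near
Maxwellian, arXiv:2207.10272.

\bibitem{DLL} R. Duan, Z. Li and S. Liu, Global mild solution with polynomial tail
for the Boltzmann equation in the whole space, arXiv:2212.04676.

\bibitem{EP} R. Ellis and M. Pinsky, The first and second fluid approximations to
the linearized Boltzmann equation, J. Math. Pures Appl. 54 (1975), 125--156.

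\bibitem{Grad} H. Grad, Asymptotic theory of the Boltzmann equation II, in Rarefied
Gas Dynamics, Vol. I, Academic Press, 1963, 26--59.

\bibitem{GMM} M. P. Gualdani, S. Mischler and C. Mouhot, Factorization of
non-symmetric operators and exponential $H$-theorem, M\'em. Soc. Math. Fr. 153 (2017).

\bibitem{Guo} Y. Guo, Classical solutions to the Boltzmann equation for molecules
with an angular cutoff, Arch. Ration. Mech. Anal. 169 (2003), 305--353.

\bibitem{HZ} D. Hoff and K. Zumbrun, Multi-dimensional diffusion waves for the
Navier--Stokes equations of compressible flow, Indiana Univ. Math. J. 44 (1995),
603--676.

\bibitem{Kaw} S. Kawashima, The Boltzmann equation and thirteen moments, Japan J.
Appl. Math. 7 (1990), 301--320.

\bibitem{LWYZ} Y. Lei, X. Wei, T. Yang and H. Zhao, Optimal time decay of the
Boltzmann equation with cutoff soft potentials in the whole space, arXiv:2610.32296.

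\bibitem{LLWW} Y.-C. Lin, M.-J. Lyu, H. Wang and K.-C. Wu, Space-time behavior of
the solution to the Boltzmann equation with soft potentials, arXiv:2112.10096.

\bibitem{LWW} Y.-C. Lin, H. Wang and K.-C. Wu, Stability of background perturbation
for Boltzmann equation, arXiv:2307.15849.

\bibitem{LWW2} Y.-C. Lin, H. Wang and K.-C. Wu, 3D hard sphere Boltzmann equation:
explicit structure and the transition process from polynomial tail to Gaussian tail,
arXiv:2408.02183.

\bibitem{LWW3} Y.-C. Lin, H. Wang and K.-C. Wu, Space-time structure and
particle-fluid duality of solutions for Boltzmann equation with hard potentials,
arXiv:2411.11253.

\bibitem{LY1} T.-P. Liu and S.-H. Yu, The Green's function and large-time behavior
of solutions for the one-dimensional Boltzmann equation, Comm. Pure Appl. Math. 57
(2004), 1543--1608.

\bibitem{LY3} T.-P. Liu and S.-H. Yu, Green's function of Boltzmann equation, 3-D
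waves, Bull. Inst. Math. Acad. Sin. (N.S.) 1 (2006), 1--78.

\bibitem{Stein} E. M. Stein, Harmonic Analysis: Real-Variable Methods,
Orthogonality, and Oscillatory Integrals, Princeton University Press, 1993.

\bibitem{Strain} R. M. Strain, Optimal time decay of the non cut-off Boltzmann
equation in the whole space, Kinet. Relat. Models 5 (2012), 583--613.

\bibitem{UY} S. Ukai and T. Yang, The Boltzmann equation in the space
$L^2\cap L^\infty_\beta$: global and time-periodic solutions, Anal. Appl. 4 (2006),
263--310.

\bibitem{Vil} C. Villani, A review of mathematical topics in collisional kinetic
theory, in Handbook of Mathematical Fluid Dynamics, Vol. I, North-Holland, 2002,
71--305.

\end{thebibliography}
\end{document}
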